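\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of the solvability criterion \\[0.2cm]
for the third-order inverse spectral problem}
\end{center}
\begin{center}
Claude\\
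Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko characterized the spectral data of the third-order differential equation with a distribution coefficient. We give a simpler, self-contained proof of her theorem in full generality, with complex coefficients and with common eigenvalues of the two boundary value problems allowed. Finitely many spectral data are changed by multiplying the Weyl matrix solution by a rational matrix function. The new equation and all its boundary conditions then follow from Liouville's theorem. An $L_2$-bound and weak compactness give the general case.

\vspace{1cm}

\section{Introduction} \label{sec:intr}

Let $\tau_1$ and $\sigma_0$ be complex-valued functions of $L_2(0,1)$, and let $\tau_0 = \sigma_0' \in W_2^{-1}(0,1)$. We consider the equation
\begin{equation} \label{eqv}
y''' + (\tau_1(x) y)' + \tau_1(x) y' + \tau_0(x) y = \la y, \quad x \in (0,1),
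\end{equation}
and two boundary value problems for it:
$$
\mathcal L_1 \colon \ y(0) = y(1) = y'(1) = 0, \qquad\quad
\mathcal L_2 \colon \ y(0) = y'(0) = y(1) = 0.
$$
The question is which sequences occur as the eigenvalues and weight numbers of $\mathcal L_1$ and $\mathcal L_2$.

For the second order, questions of this kind go back to Gelfand and Levitan \cite{GL51}. Higher orders were treated by Leibenson \cite{Leib66} and Yurko \cite{Yur02}. Their approach, the method of spectral mappings, leads to a linear \emph{main equation} in a space of sequences. Bondarenko extended it to distribution coefficients \cite{Bond22} and answered the question for \eqref{eqv} in \cite[Theorem~2.3]{Bond23}. Her conditions are asymptotic formulas, a few structural properties, and unique solvability of the main equation. The later papers \cite{Bond23-loc, Bond24, Bond26} reach arbitrary order by the same method, but they assume that neighbouring spectra are disjoint. We know of no proof of the full theorem other than the original one.

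That proof defines $\tau_0$ and $\tau_1$ by series built from the solution of the main equation. It estimates the solution and its $x$-derivative, shows that the series converge, and then truncates the data. The candidate Weyl solutions of the truncated problem are differentiated three times and substituted into the equation. Their boundary values are found by a long computation with auxiliary rational functions, which depends on the type of the common eigenvalues. Finally, the truncated coefficients are shown to converge in norm. The underlying estimates come from \cite{Bond22, Bond-as} and rest on the Birkhoff-type solutions of \cite{SS20}.

The purpose of this paper is to prove the same theorem more simply. We keep the main equation and the truncation, and replace the rest by three observations.

\begin{enumerate}
\item Solve the truncated system for all three rows of the Weyl matrix solution, not only for the first. The system then just says that a certain $3 \times 3$ matrix function has prescribed residues. The differential equation and each boundary condition follow from Liouville's theorem, whether or not there are common eigenvalues (Lemma~\ref{lem:dress}).
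\item The truncated coefficients need only be bounded in $L_2$ (Lemma~\ref{lem:bound}), since any weak limit point solves the inverse problem. So we need neither infinite reconstruction series nor any smoothness of the solution of the infinite system.
\item For order three, all the required estimates follow from initial value problems, by Gronwall's and Bessel's inequalities. Birkhoff-type solutions are not needed.
\end{enumerate}

The proof proper is Section~\ref{sec:proof}. Most statements of Sections~\ref{sec:sd} and~\ref{sec:equ} are known in some form from \cite{Bond22, Bond23, Bond-as}. We prove them too, so that the argument depends only on textbook analysis.

The tools have a history. The residue conditions for the Weyl solutions appear in \cite{Yur02, Bond22}. Deriving a differential equation from such conditions by Liouville's theorem is the dressing method of Zakharov and Shabat \cite{ZS79}. For higher-order operators on the line, see \cite{BDT88}, where exterior products of solutions are also used, as in our Lemma~\ref{lem:estPhi}. Explicit changes of finitely many data and weak continuity of the fundamental solution are familiar from the Sturm--Liouville theory of P\"oschel and Trubowitz \cite{PT87}; see also \cite{Chel09} for a short characterization proof and \cite{ZQC26} for an existence proof by weak approximation in the second-order case. Bounds on smoother coefficients in terms of the inverse of the main operator are obtained in \cite{Bond26} for the study of stability.

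Section~\ref{sec:main} states the theorem, Section~\ref{sec:sd} treats the direct problem, and Section~\ref{sec:equ} sets up the main equation. After the proof in Section~\ref{sec:proof}, we close with some comments in Section~\ref{sec:concl}.

We use the following \textbf{notations}:
\begin{itemize}
\item Primes and dots stand for $d/dx$ and $d/d\la$. The constant term of the Laurent series of $X(\la)$ at $\mu$ is $X_{\langle 0 \rangle}(\mu)$.
\item $e_1, e_2, e_3$ are the standard basis columns of $\mathbb C^3$, $E_{ij} = e_i e_j^T$, and $[X,Y] = XY - YX$.
\item $C$ and $c$ are positive constants that do not depend on $x$, $\la$, $n$, $l$, $N$. The symbol $\{ \varkappa_n \}$ denotes a sequence of $l_2$, which may be different at each occurrence.
\item Objects attached to coefficients $\tilde{\cT}$ or $\cT^N$ carry a tilde or the index $N$.
\end{itemize}

\section{Main result} \label{sec:main}

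As in \cite{MS19, Bond23}, equation \eqref{eqv} means the following system for $Y = (y, \, y', \, y'' + (\sigma_0 + \tau_1) y)^T$:
\begin{equation} \label{sys}
Y' = (F + \la E_{31}) Y, \qquad
F = \begin{bmatrix} 0 & 1 & 0 \\ f & 0 & 1 \\ 0 & g & 0 \end{bmatrix}, \qquad
f = -\sigma_0 - \tau_1, \quad g = \sigma_0 - \tau_1.
\end{equation}
Every pair $f, g \in L_2(0,1)$ comes from some $\cT = (\tau_0, \tau_1)$. Let $\cC(x,\la)$ be the matrix solution of \eqref{sys} with $\cC(0,\la) = I$. It is entire in $\la$, and $\det \cC = 1$. Put
$$
a = (a_1, a_2, a_3) := e_1^T \cC(1,\la), \qquad b = (b_1, b_2, b_3)^T := \cC^{-1}(1,\la) e_3, \qquad \Delta_1 := b_1, \quad \Delta_2 := a_3.
$$
The eigenvalues $\{ \la_{n,k} \}_{n \ge 1}$ of $\mathcal L_k$ are the zeros of $\Delta_k$. We write $\cT \in W$ if both $\Delta_1$ and $\Delta_2$ have only simple zeros. A common eigenvalue gets the same index in both spectra, and $K := \{ n \colon \la_{n,1} = \la_{n,2} \}$. The weight numbers are
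\begin{equation} \label{defbe}
\be_{n,1} := -\frac{b_2}{\dot b_1}(\la_{n,1}), \qquad \be_{n,2} := \frac{a_2}{\dot a_3}(\la_{n,2}),
\end{equation}
and, for $n \in K$,
\begin{equation} \label{defga}
\ga_n := -\frac{b_3}{\dot b_1}(\la_{n,1}) \ \text{ if } \be_{n,1} = 0, \qquad
\ga_n := \frac{a_1}{\dot a_3}(\la_{n,2}) \ \text{ if } \be_{n,2} = 0.
\end{equation}
These are the definitions of \cite{Bond23}, in whose notation $b = (-\Delta_{1,1}, \Delta_{2,1}, \Delta_{3,1})^T$ and $a_j = C_j(1,\la)$. The \emph{spectral data} of $\cT$ are
$$
\fS = \bigl( \{ \la_{n,k} \}_{n \ge 1, \, k = 1,2}, \ \{ \be_{n,k} \}_{n \ge 1, \, k = 1,2}, \ \{ \ga_n \}_{n \in K} \bigr).
$$
Adding a constant $z$ to $\sigma_0$ conjugates $\cC$ by $I + z E_{31}$. This only replaces $a_1$ by $a_1 - z a_3$ and $b_3$ by $b_3 + z b_1$, so $\fS$ does not change.

Suppose that a collection $\fS$ satisfies conditions 1 and 2 below. A \emph{model} for $\fS$ is any $\tilde{\cT} \in W$ such that $\int_0^1 \tilde \tau_1 \, dx = \theta$, $\tilde K = \varnothing$, and no $\tilde \la_{n,k}$ is among the eigenvalues listed in $\fS$. Models exist (Remark~\ref{rem:model}). Together with $\fS$, a model determines the operator $\tilde R(x)$ of the main equation. It acts in the space $m$ of bounded sequences with the supremum norm and is defined in Section~\ref{sec:equ}.

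\begin{thm}[Bondarenko \cite{Bond23}] \label{thm:nsc}
A collection $\fS$ of complex numbers is the spectral data of some $\cT \in W$ if and only if it has the following three properties.
\begin{enumerate}
\item For some $\theta \in \mathbb C$ and for $k = 1, 2$,
\begin{equation} \label{asympt}
\la_{n,k} = (-1)^{k+1} \left( \frac{2\pi}{\sqrt 3} \Bigl( n + \frac{1}{6} - \frac{\theta}{2\pi^2 n} + \frac{\varkappa_n}{n} \Bigr)\right)^3, \qquad
\be_{n,k} = 3 \la_{n,k} \Bigl( 1 + \frac{\varkappa_n}{n} \Bigr).
\end{equation}
\item $\la_{n,k} \ne \la_{n_0,k_0}$ whenever $n \ne n_0$; the product $\be_{n,1} \be_{n,2}$ vanishes exactly for $n \in K$; and $\ga_n \ne 0$ for $n \in K$.
\item $I - \tilde R(x)$ is boundedly invertible in $m$ for every $x \in [0,1]$.
\end{enumerate}
In this case $\theta = \int_0^1 \tau_1 \, dx$. Condition 3 is necessary for every model, and it is enough to assume it for one.
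\end{thm}

\section{Spectral data properties} \label{sec:sd}

Since $ab = e_1^T e_3 = 0$, the following matrices are inverse to each other:
$$
M = \begin{bmatrix} 1 & 0 & 0 \\ b_2/b_1 & 1 & 0 \\ b_3/b_1 & -a_2/a_3 & 1 \end{bmatrix}, \qquad
M^{-1} = \begin{bmatrix} 1 & 0 & 0 \\ -b_2/b_1 & 1 & 0 \\ a_1/a_3 & a_2/a_3 & 1 \end{bmatrix}.
$$
Here $M$ is the Weyl--Yurko matrix. The \emph{Weyl matrix solution} $\Phi := \cC M$ has determinant $1$, and
\begin{equation} \label{bc}
\Phi(0,\la) e_3 = e_3, \quad e_1^T \Phi^{-1}(0,\la) = e_1^T, \quad
\Delta_1 \Phi(1,\la) e_1 = e_3, \quad \Delta_2 \, e_3^T \Phi^{-1}(1,\la) = e_1^T.
\end{equation}

\begin{lem} \label{lem:recog}
Let $\Psi$ be a matrix solution of \eqref{sys}, meromorphic in $\la$, with $\det \Psi = 1$. If $\Psi$ satisfies \eqref{bc} with entire functions $d_k$ in place of $\Delta_k$, then $d_k = \Delta_k$ and $\Psi = \Phi$.
\end{lem}

\begin{proof}
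The conditions at $x = 0$ and $\det \Psi = 1$ make $\Psi(0)$ unit lower triangular. As $\cC(1) = \Psi(1) \Psi^{-1}(0)$, the conditions at $x = 1$ give $b = d_1 \Psi(0) e_1$ and $a = d_2 \, e_3^T \Psi^{-1}(0)$. Hence $d_1 = b_1$, $d_2 = a_3$, and $\Psi(0) = M$.
\end{proof}

For a collection $\fS$ satisfying condition 2 and for $\mu \in \mathbb C$, put
$$
B(\mu) := \begin{cases}
\be_{n,k} E_{k+1,k}, & \mu = \la_{n,k}, \ n \notin K, \\
\be_{n,1} E_{21} + \be_{n,2} E_{32} + \ga_n E_{31}, & \mu = \la_{n,1}, \ n \in K, \\
0, & \text{otherwise}.
\end{cases}
$$
Then $B(\mu)^2 = 0$. We say that a meromorphic row or matrix function $\Psi(\la)$ \emph{fits} $\fS$ if, for every $\mu \in \mathbb C$,
\begin{equation} \label{fit}
T(\la) := \Psi(\la) \bigl( I + B(\mu)/\zeta \bigr) \ \text{ is holomorphic at } \mu, \qquad \zeta := \la - \mu.
\end{equation}

\begin{lem} \label{lem:weight}
Let $\cT \in W$. Then the definition \eqref{defga} is consistent, the spectral data $\fS$ satisfy condition~2, and $\Phi(x,\cdot)$ fits $\fS$. It fits no other collection that satisfies condition~2 and has the same eigenvalues.
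\end{lem}

\begin{proof}
We use $a_1 b_1 + a_2 b_2 + a_3 b_3 = 0$ and the fact that $a$ and $b$ never vanish. At a point where $b_1 = 0 \ne a_3$, the equality $b_2 = 0$ would force $b = 0$. So $\be_{n,1} \ne 0$ for $n \notin K$, and likewise $\be_{n,2} \ne 0$. At a point where $b_1 = a_3 = 0$, we have $a_2 b_2 = 0$. If $b_2 = 0$ there, then $b_3 \ne 0$; if $a_2 = 0$, then $a_1 \ne 0$. If both vanish, differentiation of $ab = 0$ gives $a_1 \dot b_1 + \dot a_3 b_3 = 0$, so the two formulas \eqref{defga} agree.

Now let $B = z_1 E_{21} + z_2 E_{32} + z_3 E_{31}$ with $z_1 z_2 = 0$. The matrix $T = M (I + B/\zeta)$ is unit lower triangular, $T^{-1} = (I - B/\zeta) M^{-1}$, and
\begin{gather*}
T_{21} = \frac{b_2}{b_1} + \frac{z_1}{\zeta}, \qquad T_{32} = -\frac{a_2}{a_3} + \frac{z_2}{\zeta}, \qquad T_{31} + (T^{-1})_{31} = T_{21} T_{32}, \\
T_{31} = \frac{b_3}{b_1} + \frac{z_3}{\zeta} \ \text{ if } z_1 = 0, \qquad (T^{-1})_{31} = \frac{a_1}{a_3} - \frac{z_3}{\zeta} \ \text{ if } z_2 = 0.
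\end{gather*}
By \eqref{defbe} and \eqref{defga}, $T$ is holomorphic at $\mu$ exactly when $B = B(\mu)$. The entire invertible factor $\cC$ does not affect this.
\end{proof}

We turn to estimates. Put $r_n := \frac{2\pi}{\sqrt 3}(n + \frac16)$, $R_n := \frac{2\pi}{\sqrt 3}(n + \frac23)$, and
$$
\Gamma_n := \{ \la \colon |\la| = R_n^3 \}, \qquad \cD_{n,k} := \{ (-1)^{k+1} r^3 \colon r \in \mathbb C, \ |r - r_n| \le 1 \}.
$$
The sets $\cD_{n,1}$ and $\cD_{n,2}$ are disjoint and lie strictly between $\Gamma_{n-1}$ and $\Gamma_n$. We need Bessel's inequality in the following form: if $|\kappa| = \sqrt 3$ and $\operatorname{Re} \kappa \le 0$, then
\begin{equation} \label{bessel}
\sum_{n \ge 1} \max_{|r - r_n| \le 1} \left| \int_0^1 \chi(t) e^{\kappa r t} \, dt \right|^2 \le C_{\kappa} \| \chi \|_{L_2}^2.
\end{equation}
Indeed, expanding $e^{\kappa (r - r_n) t}$ in powers of $t$ reduces \eqref{bessel} to the case $r = r_n$. The functions $e^{\kappa r_n t}$ are orthonormal if $\operatorname{Re} \kappa = 0$. Otherwise their Gram matrix has entries $O((n + l)^{-1})$ and is bounded by Hilbert's inequality.

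Let $\la = \rho^3$, $|\rho| \ge 1$, and let $\nu_1 \le \nu_2 \le \nu_3$ be the real parts of the cube roots of $\la$. Their sum is zero. With $D := \operatorname{diag}(1, \rho, \rho^2)$, we have
\begin{equation} \label{scale}
D^{-1} (F + \la E_{31}) D = \rho \Pi + \rho^{-1} Q, \qquad \Pi := E_{12} + E_{23} + E_{31}, \quad Q := f E_{21} + g E_{32}.
\end{equation}
The matrix $\Pi$ is unitary. Its eigenvalues are the cube roots of unity $\om$, with eigenprojections $\Pi_{\om} = \frac13 [\om^{i-j}]_{i,j=1}^3$. Variation of constants and Gronwall's inequality therefore give
\begin{equation} \label{gron}
\bigl| (\cC(x,\la) \cC^{-1}(t,\la))_{ij} \bigr| \le C |\rho|^{i-j} \max \{ e^{\nu_1 (x-t)}, e^{\nu_3 (x-t)} \}.
\end{equation}
Iterating the integral equation once, we get
\begin{equation} \label{iter}
D^{-1} \cC(1,\la) D = \sum_{\om} e^{\rho \om} \Pi_{\om} + \frac{1}{\rho} \sum_{\om_1, \om_2} \int_0^1 e^{\rho \om_1 (1-t) + \rho \om_2 t} \, \Pi_{\om_1} Q(t) \Pi_{\om_2} \, dt + O(\rho^{-2} e^{\nu_3}).
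\end{equation}
The constants here depend only on $\| Q \|_{L_1}$.

\begin{lem} \label{lem:asympt}
The formulas \eqref{asympt} hold with $\theta = \int_0^1 \tau_1 \, dx$. For large $n$,
\begin{equation} \label{lower}
|\Delta_1| \ge c n^{-2} e^{-\nu_1} \ \text{ on } \Gamma_n \cup \cD_{n,2}, \qquad
|\Delta_2| \ge c n^{-2} e^{\nu_3} \ \text{ on } \Gamma_n \cup \cD_{n,1}.
\end{equation}
\end{lem}

\begin{proof}
Let $J := E_{13} - E_{22} + E_{31}$. The substitution $\sigma_0 \mapsto -\sigma_0$ turns $\cC(x,\la)$ into $J \cC^{-1}(x,-\la)^T J$. Thus it turns $(a_2, a_3)(\la)$ into $(-b_2, b_1)(-\la)$, and $(\la_{n,2}, \be_{n,2})$ into $(-\la_{n,1}, -\be_{n,1})$. So it suffices to treat $k = 2$.

By \eqref{iter}, $3 \rho^2 \Delta_2 = \sum_{\om} \om e^{\rho \om} + O(\rho^{-1} e^{\nu_3})$. On $\cD_{n,1}$ one exponential dominates. On $\Gamma_n$ take $\rho = R_n e^{\pm \ii (\pi/3 - \vv)}$, $0 \le \vv \le \pi/3$. Then
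$$
3 \rho^2 e^{-\rho} \Delta_2 = 1 + \exp\bigl( \pm \ii \sqrt 3 R_n (1 - e^{\mp \ii \vv}) \bigr) + O(n^{-1}) = 1 + e^{-\sqrt 3 R_n \sin \vv} + O(n^{-1}).
$$
This proves \eqref{lower}. The argument of $\rho^{-2} e^{\rho}$ increases along $\Gamma_n$ by $\sqrt 3 R_n - 4\pi/3 = 2\pi n$. Hence, for large $n$, $\Delta_2$ has exactly $n$ zeros inside $\Gamma_n$.

Now let $\la = -r^3 \in \cD_{n,2}$. By \eqref{bessel}, the integrals in \eqref{iter} with $\om_1 \ne \om_2$ are $O(\varkappa_n e^{r_n/2})$. For the others we use $\Pi_{\om} Q \Pi_{\om} = -\frac{2 \tau_1}{3 \om} \Pi_{\om}$. Thus
\begin{align*}
a_j(\la) & = \frac13 \sum_{z^3 = \la} z^{1-j} e^z \Bigl( 1 - \frac{2\theta}{3z} \Bigr) + O(\varkappa_n n^{-j} e^{r_n/2}) \\
& = \frac23 \, r^{1-j} e^{r/2 - \theta/(3r)} \Bigl[ \cos \Bigl( \vartheta - \frac{(j-1)\pi}{3} \Bigr) + O\Bigl( \frac{\varkappa_n}{n} \Bigr) \Bigr], \qquad \vartheta := \frac{\sqrt 3}{2} r + \frac{\theta}{\sqrt 3 \, r}.
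\end{align*}
By Rouch\'e's theorem, for large $n$ the function $a_3$ has exactly one zero in $\cD_{n,2}$, and $\vartheta = \pi (n + \frac16) + O(\varkappa_n/n)$ there. With the count of zeros, this is the formula for $\la_{n,2}$. At this zero the square bracket for $j = 2$ equals $(-1)^n \sqrt 3/2 + O(\varkappa_n/n)$. By Cauchy's estimate, so does the $r$-derivative of the square bracket for $j = 3$. Hence $\be_{n,2} = -3r^2 a_2 / (da_3/dr) = -3 r^3 (1 + O(\varkappa_n/n))$.
\end{proof}

The growth of the Weyl solutions near the spectra is described by the weights
\begin{equation} \label{defw}
w_{n,k}(x) := n^{-k} \exp\bigl( -\pi n x \cot (k\pi/3) \bigr) = n^{-k} \exp\bigl( (-1)^k \pi n x/\sqrt 3 \bigr).
\end{equation}

\begin{lem} \label{lem:estPhi}
For large $n$ and $j = 1, 2, 3$,
\begin{align} \label{estG}
|\Phi_{jk}| & \le C n^{j-k} e^{\nu_k x}, & |(\Phi^{-1})_{kj}| & \le C n^{k-j} e^{-\nu_k x} && \text{on } \Gamma_n, \quad k = 1, 2, 3, \\ \label{estD}
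|\Phi_{j,k+1}| & \le C n^{j-1} w_{n,k}, & |(\Phi^{-1})_{kj}| & \le C n^{-j} w_{n,k}^{-1} && \text{on } \cD_{n,k}, \quad k = 1, 2.
\end{align}
In particular, the entries in \eqref{estD} are holomorphic in $\cD_{n,k}$.
\end{lem}

\begin{proof}
Apply \eqref{gron} and \eqref{lower} to
$$
\Phi e_3 = \cC(x) e_3, \quad e_1^T \Phi^{-1} = e_1^T \cC^{-1}(x), \quad
\Phi e_1 = \frac{\cC(x) \cC^{-1}(1) e_3}{\Delta_1}, \quad e_3^T \Phi^{-1} = \frac{e_1^T \cC(1) \cC^{-1}(x)}{\Delta_2}.
$$
This gives \eqref{estG} for $k = 1, 3$. Since $\det \Phi = 1$, the middle column of $\Phi$ is the cross product of the outer rows of $\Phi^{-1}$, and the middle row of $\Phi^{-1}$ is the cross product of the outer columns of $\Phi$. This gives the case $k = 2$. The bound for the middle column uses only $\Delta_2$, so it also holds on $\cD_{n,1}$. The bound for the middle row uses only $\Delta_1$, so it also holds on $\cD_{n,2}$. Finally, on $\cD_{n,k}$ both $\nu_k$ and $\nu_{k+1}$ equal $(-1)^k \pi n/\sqrt 3 + O(1)$, and \eqref{estD} follows.
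\end{proof}

\begin{remark} \label{rem:model}
Models exist. For zero coefficients, $3 r^2 \Delta_2(-r^3) = e^{-r} + 2 e^{r/2} \cos(\frac{\sqrt 3}{2} r - \frac{2\pi}{3})$ has sign $(-1)^n$ at $r = R_n$, $n \ge 0$. By the count above, all zeros of $\Delta_2$ are simple and negative, and those of $\Delta_1(\la) = \Delta_2(-\la)$ are simple and positive. Now take $\sigma_0 = 0$, and $\tau_1 = \theta/\de$ on $(0,\de)$, $\tau_1 = 0$ elsewhere. As $\de \to 0$, the matrix $\cC(1,\la)$ tends locally uniformly to the unperturbed one times $\exp(-\theta (E_{21} + E_{32}))$, and this factor does not change $\Delta_k$. Since $\| Q \|_{L_1}$ is fixed, the large zeros lie one in each $\cD_{n,k}$, uniformly in $\de$. So for small $\de$ the two spectra are simple and disjoint. Adding a suitable constant to $\tau_0$ shifts them off any given countable set.
\end{remark}

\section{Main equation} \label{sec:equ}

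Let $\fS$ satisfy conditions 1 and 2, and let $\tilde{\cT}$ be a model. Sequences are indexed by $v = (n,k,\eps)$, where $n \ge 1$, $k \in \{1,2\}$, $\eps \in \{0,1\}$. Let $(\la_v, \be_v, B_v)$ stand for $(\la_{n,k}, \be_{n,k}, B(\la_{n,k}))$ if $\eps = 0$, and for the same objects with tildes if $\eps = 1$. Define the columns and rows
$$
\tilde u_v(x) := \tilde \Phi(x,\la_v) e_{k+1}, \qquad h_v(x) := (-1)^{\eps + 1} e_{k+1}^T B_v \tilde \Phi^{-1}(x,\la_v).
$$
They are finite for $\eps = 1$ too. Indeed, in this case $e_{k+1}^T B_v = \be_v e_k^T$, and near $\la_v$ we have by \eqref{fit}
\begin{equation} \label{local}
\tilde \Phi = \tilde T (I - \be_v E_{k+1,k}/\zeta), \qquad \tilde \Phi e_{k+1} = \tilde T e_{k+1}, \qquad e_k^T \tilde \Phi^{-1} = e_k^T \tilde T^{-1},
\end{equation}
with $\tilde T$ and $\tilde T^{-1}$ holomorphic. For fixed $x$ and a scalar sequence $\al = (\al_v)$, put
$$
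p_n[\al](\la) := \sum_{k,\eps} \frac{\al_v h_v}{\la - \la_v}, \qquad
(G_n \al)_{v_0} := \bigl( p_n[\al] \, \tilde \Phi e_{k_0+1} \bigr)_{\langle 0 \rangle}(\la_{v_0}), \qquad G := \sum_{n \ge 1} G_n,
$$
where $v_0 = (n_0,k_0,\eps_0)$. Let $\tilde u^i$ be the sequence of the $i$-th components of $\tilde u_v$. The \emph{main equation} is $\al = \tilde u^1 + G \al$.

To place it in $m$, define
$$
\xi_n := \sum_{k = 1,2} \bigl( n^{-2} |\la_{n,k} - \tilde \la_{n,k}| + n^{-3} |\be_{n,k} - \tilde \be_{n,k}| \bigr) > 0, \qquad
\eta_l := \sum_{n \ge 1} \frac{\xi_n}{|n - l| + 1}.
$$
By \eqref{asympt}, $\{ n \xi_n \} \in l_2$. Hence $\{ \xi_n \} \in l_1$, and $\{ \eta_l \} \in l_2$ by Young's inequality. Assign to $\al$ the coordinates
\begin{equation} \label{coord}
\psi_{n,k,0} := \frac{\al_{n,k,0} - \al_{n,k,1}}{\xi_n w_{n,k}(x)}, \qquad \psi_{n,k,1} := \frac{\al_{n,k,1}}{w_{n,k}(x)},
\end{equation}
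and put $|\al|_n := \max_{k,\eps} |\psi_{n,k,\eps}|$, $\| \al \| := \sup_n |\al|_n = \| \psi \|_m$. By definition, $\tilde R(x)$ is the operator $G$ written in the coordinates \eqref{coord}.

This is the operator of \cite[Section~4]{Bond23}. Indeed, the adjoint Weyl solutions used there form the matrix $\tilde \Phi^{\star} = J (\tilde \Phi^{-1})^T J$. So the Lagrange bracket $\langle \tilde \Phi^{\star}_{4-k}(x,\mu), \tilde \Phi_j(x,\la) \rangle$ equals $(-1)^{k+1} e_k^T \tilde \Phi^{-1}(x,\mu) \tilde \Phi(x,\la) e_j$, and the coefficient of $\al_v$ in $(G\al)_{v_0}$ is the function $(-1)^{\eps} \tilde G_{v,v_0}(x)$ of that paper, also for $n \in K$.\footnote{We correct two misprints in \cite{Bond23}. The norm of $m$ is printed there as a sum, and the exponent of $w_{n,k}$ has the indices of the general-order formula and lacks the factor $\pi$. The weight \eqref{defw} is the one that makes the free term of the main equation bounded.}

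Fix $n_*$ so large that for $n \ge n_*$ the bounds of Lemma~\ref{lem:estPhi} hold for $\tilde \Phi$ and $\la_v = (-1)^{k+1} r^3$ with $|r - r_n| \le \frac12$, while all $\la_v$ with $n < n_*$ lie inside $\Gamma_{n_* - 1}$.

\begin{lem} \label{lem:est}
For all $n$, $l$ and every sequence $\al$,
\begin{gather} \label{est1}
|\tilde u^i|_n \le C n^{i-1}, \qquad \Bigl| \sum_{k,\eps} \al_v h_v e_j \Bigr| \le C n^{3-j} \xi_n |\al|_n, \\ \label{est2}
|p_n[\al] e_j| \le \frac{C \, l^{1-j} \xi_n |\al|_n}{|n - l| + 1} \quad \text{on } \Gamma_l \cup \partial \cD_{l,1} \cup \partial \cD_{l,2}, \quad \text{if } l \ge n_*, \\ \label{est3}
|G_n \al|_l \le \frac{C \xi_n |\al|_n}{|n - l| + 1}.
\end{gather}
\end{lem}

\begin{proof}
On the contours in \eqref{est2} we have $|\la - \la_v| \ge c \de$, where $\de := (|n - l| + 1)(n + l)^2$. For the finitely many $n < n_*$, the bounds \eqref{est1} and \eqref{est2} are therefore clear, because $\xi_n > 0$.

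Let $n \ge n_*$ and fix $k$. Say that a pair $(z_{\eps})_{\eps = 0,1}$ has \emph{size} $A$ if $|z_1| \le CA$ and $|z_0 - z_1| \le CA\xi_n$. Sizes multiply under termwise products. By Cauchy's estimate in the variable $r$, if a function is holomorphic and bounded by $A$ in $\cD_{n,k}$, then its values at $\la_{n,k,\eps}$ have size $A$. So, by \eqref{estD}, the pairs
$$
\al_v, \quad \be_v, \quad \tilde u_v^i, \quad (-1)^{\eps} h_v e_j, \quad (\la - \la_v)^{-1}
$$
have the respective sizes
$$
w_{n,k} |\al|_n, \quad n^3, \quad n^{i-1} w_{n,k}, \quad n^{3-j} w_{n,k}^{-1}, \quad \de^{-1}.
$$
This proves \eqref{est1}, and also \eqref{est2}, since $n^{3-j} l^{j-1} \le (n + l)^2$.

For $l \ge n_*$, the function $p_n[\al] \tilde \Phi e_{k+1}$ is holomorphic in $\cD_{l,k}$, because $h_v \tilde u_v = \pm \be_v e_k^T e_{k+1} = 0$ for $v = (l,k,\eps)$. By \eqref{estD}, \eqref{est2}, and the maximum principle, it is bounded there by $C w_{l,k} \xi_n |\al|_n / (|n-l| + 1)$. Its values at $\la_{l,k,\eps}$ have this size, which is \eqref{est3}. For $l < n_* < n$, apply \eqref{est2} on $\Gamma_{n_*}$ and the maximum principle to $p_n[\al]$. Only finitely many pairs $(n,l)$ remain.
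\end{proof}

Let $G^N$ and $\tilde R^N(x)$ be the finite sections of $G$ and $\tilde R(x)$: entries with $n > N$ or $n_0 > N$ are replaced by zeros. By \eqref{est3},
\begin{equation} \label{approx}
\sup_{x \in [0,1]} \| \tilde R(x) - \tilde R^N(x) \| \le C \sum_{n > N} \xi_n + C \sup_{l > N} \eta_l \to 0, \quad N \to \infty.
\end{equation}
Hence $\tilde R(x)$ is compact and depends continuously on $x$ in the operator norm.

For $N \ge n_*$, let $\fS^N$ be obtained from $\fS$ by replacing $\la_{n,k}, \be_{n,k}$ with $\tilde \la_{n,k}, \tilde \be_{n,k}$ for $n > N$, and let $\fS^{\infty} := \fS$. These collections satisfy condition 2. The next lemma explains what the main equation means.

\begin{lem} \label{lem:fit}
Let $n_* \le N \le \infty$ and $\| \al \| < \infty$. For a constant row $p_0$, put $p := p_0 + \sum_{n=1}^N p_n[\al]$ and $\phi := p \, \tilde \Phi$. If
\begin{equation} \label{interp}
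\al_v = \phi_{\langle 0 \rangle}(\la_v) \, e_{k+1} \quad \text{for all $v = (n,k,\eps)$ with $n \le N$},
\end{equation}
then $\phi$ fits $\fS^N$.
\end{lem}

\begin{proof}
By \eqref{est2}, the series $\sum_{n > l} p_n[\al]$ converges uniformly inside $\Gamma_l$, so $\phi$ is meromorphic also for $N = \infty$. Only the points $\mu = \la_v$ with $n \le N$ need checking, since elsewhere $p$ is holomorphic and $B^N = \tilde B$.

At $\mu = \la_{n,k}$ the matrix $\tilde \Phi$ is holomorphic, so $\phi$ has at most a simple pole. By \eqref{interp}, its residue is
$$
-\sum_{v \colon \la_v = \mu} \al_v e_{k+1}^T B(\mu) = -\phi_{\langle 0 \rangle}(\mu) B(\mu).
$$
Since $B(\mu)^2 = 0$, this gives \eqref{fit}.

At $\mu = \la_v$ with $\eps = 1$ we must show that $\phi$ is holomorphic. By \eqref{local}, $p \tilde T = q + \al_v \be_v e_k^T/\zeta$ with a holomorphic row $q$, and so
$$
\phi = q + \be_v (\al_v - q e_{k+1}) e_k^T/\zeta.
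$$
Thus $\phi e_{k+1} = q e_{k+1}$, and \eqref{interp} removes the pole.
\end{proof}

\section{Proof of Theorem~\ref{thm:nsc}} \label{sec:proof}

\begin{proof}[Proof of the necessity]
Let $\fS$ be the spectral data of $\cT \in W$. Conditions 1 and 2 are given by Lemmas~\ref{lem:asympt} and~\ref{lem:weight}. As $\tilde R(x)$ is compact, it remains to show that $\al = G\al$ and $\| \al \| < \infty$ imply $\al = 0$.

Put $p := \sum_{n \ge 1} p_n[\al]$ and $\phi := p \tilde \Phi$. The equation $\al = G \al$ is \eqref{interp}, so $\phi$ fits $\fS$. So does $\Phi$, and therefore $\phi \Phi^{-1} = p \, \tilde \Phi \Phi^{-1}$ is entire. On $\Gamma_l$ we have $|p e_i| \le C l^{1-i} \eta_l \| \al \|$ by \eqref{est2}, and $|(\tilde \Phi \Phi^{-1})_{ij}| \le C l^{i-j}$ by \eqref{estG}. Thus $\phi \Phi^{-1} = O(\eta_l)$ on $\Gamma_l$, and $\eta_l \to 0$. Hence $\phi = 0$, and $\al = 0$ by \eqref{interp}.
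\end{proof}

From now on, let $\fS$ satisfy conditions 1--3. By continuity, $(I - \tilde R(x))^{-1}$ is bounded uniformly on $[0,1]$. By \eqref{approx}, for all large $N$,
\begin{equation} \label{inv}
\| (I - \tilde R^N(x))^{-1} \| \le C, \quad x \in [0,1].
\end{equation}
Fix such an $N$, and let $v$ run only over the indices with $n \le N$. Solve the three finite systems
\begin{equation} \label{mainN}
u^i = \tilde u^i + G^N u^i, \quad i = 1, 2, 3,
\end{equation}
and form the columns $u_v := (u_v^1, u_v^2, u_v^3)^T$. They are absolutely continuous in $x$ by Cramer's rule. Put
$$
P(x,\la) := I + \sum_v \frac{u_v(x) h_v(x)}{\la - \la_v}, \qquad S(x) := \sum_v u_v(x) h_v(x), \qquad s := S_{13}.
$$

\begin{lem} \label{lem:dress}
The pair $\cT^N$ defined through \eqref{sys} by
\begin{equation} \label{rec}
f^N := \tilde f + 3 S_{23} + \tfrac32 s^2, \qquad g^N := \tilde g - 3 S_{12} + \tfrac32 s^2
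\end{equation}
belongs to $W$ and has the spectral data $\fS^N$. Moreover, $f^N + g^N = \tilde f + \tilde g + 3s'$, and $\Delta_k^N$ equals
\begin{equation} \label{defd}
d_k(\la) := \tilde \Delta_k(\la) \prod_{n = 1}^N \frac{\la - \la_{n,k}}{\la - \tilde \la_{n,k}}.
\end{equation}
\end{lem}

\begin{proof}
Put $\Psi := P \tilde \Phi$. The $i$-th system \eqref{mainN} is condition \eqref{interp} for the $i$-th row of $\Psi$, so $\Psi$ fits $\fS^N$. Then $\det P = \det \Psi$ is entire and tends to $1$ at infinity, so it equals $1$. Thus, near any $\mu$,
\begin{equation} \label{fact}
\Psi = T (I - B^N(\mu)/\zeta), \qquad \Psi^{-1} = (I + B^N(\mu)/\zeta) T^{-1}, \qquad T^{\pm 1} \text{ holomorphic}.
\end{equation}

\textsc{Step 1. Boundary conditions.} By \eqref{fact} and the form of $B^N(\mu)$, the four functions $\Psi e_3$, $e_1^T \Psi^{-1}$, $d_1 \Psi e_1$, and $d_2 \, e_3^T \Psi^{-1}$ are entire. By \eqref{bc} for the model,
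\begin{align*}
\Psi(0) e_3 & = P(0) e_3, & e_1^T \Psi^{-1}(0) & = e_1^T P^{-1}(0), \\
d_1 \Psi(1) e_1 & = (d_1/\tilde \Delta_1) P(1) e_3, & d_2 \, e_3^T \Psi^{-1}(1) & = (d_2/\tilde \Delta_2) \, e_1^T P^{-1}(1).
\end{align*}
As $\la \to \infty$, we have $P \to I$ and $d_k/\tilde \Delta_k \to 1$. By Liouville's theorem, $\Psi$ satisfies \eqref{bc} with $d_k$ in place of $\Delta_k$.

\textsc{Step 2. The differential equation.} Write $E := E_{31}$. Since $B^N(\mu)$ does not depend on $x$, \eqref{fact} gives $A := \Psi' \Psi^{-1} = T' T^{-1}$. The principal part of $T$ at $\mu$ vanishes for all $x$, so that of $T'$ vanishes for a.e. $x$. Hence $A$ is entire for a.e. $x$. On the other hand, $P = I + S\la^{-1} + \hat S \la^{-2} + \dots$ at infinity, and
\begin{equation} \label{AP}
AP = P' + P (\tilde F + \la E).
\end{equation}
So $A = \la E + \tilde F + [S,E] + O(\la^{-1})$, and Liouville's theorem yields
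$$
A = \la E + \tilde F + [S,E] =
\begin{bmatrix} s & 1 & 0 \\ \tilde f + S_{23} & 0 & 1 \\ \la + S_{33} - S_{11} & \tilde g - S_{12} & -s \end{bmatrix}.
$$

\textsc{Step 3. Reduction to the form \eqref{sys}.} The coefficient of $\la^{-1}$ in \eqref{AP} gives $S' = [\tilde F, S] + [S,E] S + [E, \hat S]$. The last term vanishes above the diagonal, so
\begin{equation} \label{derS}
s' = S_{23} - S_{12} + s^2, \qquad (S_{12} + S_{23})' = S_{33} - S_{11} + s (\tilde f - \tilde g + S_{12} + S_{23}).
\end{equation}
The first relation gives the formula for $f^N + g^N$. Put
$$
L := \begin{bmatrix} 1 & 0 & 0 \\ s & 1 & 0 \\ t & s & 1 \end{bmatrix}, \qquad t := \tfrac12 s^2 - S_{12} - S_{23}.
$$
Then $(F^N + \la E) L = L' + LA$. Indeed, the entries on and above the diagonal agree identically. The other three read
$$
f^N + t = s' + s^2 + \tilde f + S_{23}, \quad g^N = s' + t + \tilde g - S_{12}, \quad s g^N = t' + s (t + \tilde f + S_{23}) + S_{33} - S_{11},
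$$
and they follow from \eqref{rec} and \eqref{derS}.

Thus $L\Psi$ solves \eqref{sys} with the matrix $F^N$. The unit lower triangular factor $L$ preserves the determinant, \eqref{bc}, and \eqref{fit}. By Lemma~\ref{lem:recog}, $L\Psi = \Phi^N$ and $d_k = \Delta_k^N$. So $\cT^N \in W$ has the eigenvalues listed in $\fS^N$. By Lemma~\ref{lem:weight}, it also has the weight numbers of $\fS^N$.
\end{proof}

\begin{lem} \label{lem:bound}
After a suitable constant is added to each $\sigma_0^N$, the functions $f^N$ and $g^N$ are bounded in $L_2(0,1)$ uniformly in $N$.
\end{lem}

\begin{proof}
We compare $S$ with $\tilde S := \sum_v \tilde u_v h_v$. Let $i \in \{1,2\}$. By \eqref{est1}, \eqref{est3}, and the Cauchy--Schwarz inequality,
$$
\| G^N \tilde u^i \| \le C \sup_l \sum_n \frac{n \xi_n}{|n - l| + 1} \le C.
$$
Since $u^i - \tilde u^i = (I - G^N)^{-1} G^N \tilde u^i$, \eqref{inv} gives $\| u^i - \tilde u^i \| \le C$. In particular $\| u^1 \| \le C$, and so $|u^1 - \tilde u^1|_n = |G^N u^1|_n \le C \eta_n$. Now \eqref{est1} yields, uniformly in $x$ and $N$,
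\begin{equation} \label{nonlin}
|s| + |S_{23} - \tilde S_{23}| \le C \sum_n \xi_n \le C, \qquad |S_{12} - \tilde S_{12}| \le C \sum_n n \xi_n \eta_n \le C.
\end{equation}

Next we bound $\tilde S_{12}$ and $\tilde S_{23}$ modulo constants. For $n \ge n_*$ we have $\tilde u_v h_v = (-1)^{\eps+1} \be_v Z(x,\la_v)$, where $Z := \tilde \Phi E_{k+1,k} \tilde \Phi^{-1}$. On $\cD_{n,k}$ take $\rho = (-1)^{k+1} r$ and put $X := \rho D^{-1} Z D$. By \eqref{estD}, $X$ is uniformly bounded. By \eqref{scale}, $X' = [\rho \Pi + \rho^{-1} \tilde Q, X]$. So each of the nine components $U = \Pi_{\om_1} X \Pi_{\om_2}$ satisfies
$$
U' = \kappa r U + O(n^{-1} \| \tilde Q(x) \|), \qquad \kappa := (-1)^{k+1} (\om_1 - \om_2).
$$
Integrate from $x_0 = 0$ if $\operatorname{Re} \kappa \le 0$, and from $x_0 = 1$ otherwise:
$$
U(x) = U(x_0) e^{\kappa r (x - x_0)} + O(n^{-1}).
$$
Let $\| \chi \|_{L_2} = 1$ and $\int_0^1 \chi \, dx = 0$. Integration against $\chi$ removes the main terms with $\kappa = 0$, and \eqref{bessel} applies to the others. As $Z_{i,i+1} = \rho^{-2} X_{i,i+1}$, the holomorphic function $\int_0^1 \chi Z_{i,i+1} \, dx$ is bounded in $\cD_{n,k}$ by $n^{-2} \varkappa_n$, where $\| \{ \varkappa_n \} \|_{l_2} \le C$ independently of $\chi$. In the terms of Lemma~\ref{lem:est}, its values at $\la_v$ multiplied by $\be_v$ have size $n \varkappa_n$. Therefore
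$$
\left| \int_0^1 \chi \, \tilde S_{i,i+1} \, dx \right| \le C + C \sum_{n \ge n_*} n \xi_n \varkappa_n \le C.
$$

Together with \eqref{rec} and \eqref{nonlin}, this shows that $f^N$ and $g^N$, minus their mean values, are bounded in $L_2$. The sum of the two means is bounded, because $f^N + g^N = \tilde f + \tilde g + 3s'$ and $|s| \le C$. Their difference can be made zero by adding a constant to $\sigma_0^N$.
\end{proof}

\begin{proof}[Proof of the sufficiency]
By Lemma~\ref{lem:bound}, along a subsequence $f^N \to f$ and $g^N \to g$ weakly in $L_2(0,1)$. Let $\cT$ correspond to $(f,g)$. We have
$$
\cC^N(x,\la) = I + \int_0^x (F^N(t) + \la E_{31}) \, \cC^N(t,\la) \, dt.
$$
For $\la$ in a bounded set, the $\cC^N$ are uniformly bounded by Gronwall's inequality. Their $x$-derivatives are then bounded in $L_2$, so the $\cC^N$ are equicontinuous in $x$. For fixed $\la$, every uniform limit point satisfies the same integral equation with $F$, and so equals $\cC$. By Vitali's theorem, $a^N \to a$ and $b^N \to b$ locally uniformly in $\la$, together with their derivatives.

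In particular, $\Delta_k$ is given by \eqref{defd} with $N = \infty$. On compact sets, the factors with large $n$ are $1 + O(\xi_n)$. Hence the zeros of $\Delta_k$ are exactly the $\la_{n,k}$, and they are simple. So $\cT \in W$. For fixed $n$ and all large $N$, the quotients \eqref{defbe} and \eqref{defga} formed from $a^N$ and $b^N$ equal the prescribed numbers $\be_{n,k}$ and $\ga_n$. Since $\dot \Delta_k(\la_{n,k}) \ne 0$, the same holds for $a$ and $b$. Thus $\fS$ is the spectral data of $\cT$.
\end{proof}

\section{Conclusion} \label{sec:concl}

Both directions of Theorem~\ref{thm:nsc} rest on Lemma~\ref{lem:fit}, which reads the main equation as a set of residue conditions. For the necessity, these conditions force a solution of the homogeneous equation to vanish. For the sufficiency, they produce the Weyl matrix solution of the truncated problem. Common eigenvalues enter the sufficiency proof only through the matrices $B(\mu)$ and the identity $B(\mu)^2 = 0$.

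The inequalities $\be_{n,k} \ne 0$ for $n \notin K$ and $\ga_n \ne 0$ for $n \in K$ were never used in that proof. They therefore follow from the other conditions of the theorem.

Finally, the order three matters in Lemma~\ref{lem:estPhi}, where a single cross product gives the middle Weyl solution, and in the short formulas \eqref{rec}. These are the main places that would need further work for higher orders.

\end{document}
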